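\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HCn}{{\rm H}_\C^n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\U}{{\rm U}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{{\rm Re}\,}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{A short proof that $\PU(2,1)$ has involution length four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove by elementary linear algebra, without distinguishing types of isometries, the theorem of Paupert and Will that four is the involution length of $\PU(2,1)$. The argument extends to $\PU(n,1)$ for all $n\geqslant 2$, and also shows that every element is a commutator.
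\end{abstract}

\section{Introduction}

A Riemannian symmetric space comes with one isometric involution for each of its points, the \emph{central involution} about that point, and one may ask how many involutions it takes to write an arbitrary isometry. The least number that suffices for all elements of a group is called its \emph{involution length}. For the orientation-preserving isometries of the model spaces of constant curvature, Basmajian and Maskit \cite{BM} showed that three involutions are always enough.

Complex hyperbolic space $\HCn$, whose group of holomorphic isometries is $\PU(n,1)$, behaves differently. Falbel and Zocca \cite{FZ} wrote each element of $\PU(2,1)$ with two antiholomorphic involutions, but Paupert and Will \cite{PW} found that holomorphic involutions are less efficient. Our purpose is to give a short proof of their theorem.

\begin{thm}[Paupert--Will]\label{main}
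Every element of $\PU(2,1)$ is a product of four involutions, and some element is not a product of fewer. The four factors can be chosen to be all central involutions, or all complex reflections of order $2$.
\end{thm}

The proof in \cite{PW} first determines which conjugacy classes are triple products of involutions. Following \cite{FW,P}, it shows that the product of two semisimple classes is a union of chambers, by means of a submersion argument and the Bestvina--Paulin compactness theorem. The walls are then computed case by case, and parabolic classes are treated separately. Franco \cite{F} extended the theorem to complex reflections of any angle, also using chambers. Earlier, Anan'in \cite{A} had shown with a trace formula that loxodromic isometries, among others, are triple products. Recently Wang and Yang \cite{WY} obtained the upper bound for all $n\geqslant2$ without chambers, by constructing, from a normal form for each type of isometry, a square root which is a triple product. They proved the lower bound for $n\geqslant3$, and rely on \cite{PW} for $n=2$.

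Our proof consists of two short computations. For the upper bound, we find for any nontrivial isometry a lift $G\in\SU(2,1)$ and a matrix $A\in\SU(2,1)$ such that
\[
\text{$A$ and $GA$ both have the eigenvalue $2$.}
\]
This forces each of them to be a product of two involutions, and $G=(GA)A^{-1}$. All that is used about the isometry is that it moves a boundary point. For the lower bound, we show that writing the map $z\mapsto e^{2i\pi/3}z$ of the unit ball as a triple product would produce a solution of $s^3=1+3s$ in the interval $[0,1)$.

Several ideas here have earlier sources. Prescribing the eigenvalues of two factors is Sourour's approach \cite{S} to involutions and commutators in general linear groups, developed for groups of Lie type by Ellers and Gordeev \cite{EG}. Products of two hyperbolic isometries are used in \cite{PW} to deal with elliptic elements. Our lower bound begins as that of \cite{WY} does, with a complex reflection in a point and a pair of inverse eigenvalues (see also Lemma~3.7 of \cite{A}). It succeeds in dimension $2$ because we keep track of the signs of the eigenvectors.

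With little extra work we recover the following results, due to \cite{PW} for $n=2$ and to \cite{WY} for $n\geqslant3$.

\begin{thm}\label{higher}
For every $n\geqslant2$, the group $\PU(n,1)$ has involution length $4$, and each of its elements is a commutator.
\end{thm}

We do not reprove the finer results of these two papers on triple products and square roots, which our argument bypasses.

Section~\ref{sec-prelim} collects the linear algebra that we need. The two computations occupy Sections~\ref{sec-upper} and~\ref{sec-lower}, and the theorems are deduced in Section~\ref{sec-length}.

\section{Complex hyperbolic isometries}\label{sec-prelim}

\subsection{Basic facts}

We refer to \cite{G} for background. Throughout, $n\geqslant2$ and $\C^{n,1}$ is $\C^{n+1}$ with the Hermitian form
\[
\la z,w\ra=z_1\overline{w_1}+\dots+z_n\overline{w_n}-z_{n+1}\overline{w_{n+1}}.
\]
A nonzero vector $v$ is \emph{positive}, \emph{null} or \emph{negative} according to the sign of $\la v,v\ra$. The negative lines form $\HCn$, which is the unit ball in the chart $z_{n+1}=1$, and the null lines form its boundary sphere.

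\paragraph{Null pairs.} By a \emph{null pair} we mean a pair $(p,q)$ of null vectors with $\la p,q\ra=1$. In signature $(n,1)$, two non-proportional null vectors are never orthogonal, so they become a null pair after rescaling the second one. The orthogonal complement of a null pair is positive definite, of dimension $n-1\geqslant1$. Hence \emph{$\SU(n,1)$ acts transitively on null pairs}: complete two pairs by orthonormal bases of their complements, map one basis to the other, and multiply one of the added vectors by a unit scalar to make the determinant $1$.

\paragraph{Eigenvalues.} The adjoint of $A\in\U(n,1)$ is $A^{-1}$, so the spectrum of $A$ is invariant under $\alpha\mapsto1/\overline\alpha$. Also, since $\la Ax,Ay\ra=\la x,y\ra$,
\begin{equation}\label{orth}
Ax=\alpha x,\quad Ay=\beta y,\quad \alpha\overline\beta\neq1\quad\Longrightarrow\quad\la x,y\ra=0.
\end{equation}

\paragraph{Involutions.} If $I\in\PU(n,1)$ satisfies $I^2=1$, then rescaling any lift gives a lift $J\in\U(n,1)$ with $J^2=\Id$. Such a $J$ is self-adjoint and has determinant $\pm1$. When $n=2$ we can arrange $\det J=1$ by a change of sign. If $n=2$ and $I\neq1$, then one eigenspace of $J$ is a line. According as this line is negative or positive, $I$ is a central involution or a complex reflection of order $2$.

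\subsection{Hyperbolic isometries as double products}

\begin{lem}\label{double}
If $A\in\SU(2,1)$ has the eigenvalue $2$, then its image in $\PU(2,1)$ is a product of two central involutions, and also a product of two complex reflections of order $2$.
\end{lem}

\begin{proof}
The spectrum of $A$ contains $2$, hence $1/2$, hence $1$ since $\det A=1$. Let $p,q,e$ be corresponding eigenvectors. By \eqref{orth}, $p$ and $q$ are null and orthogonal to $e$, and we may assume that $\la p,q\ra=\la e,e\ra=1$. In the basis $(p,e,q)$ the form is $\la z,z\ra=2\Re(z_1\overline{z_3})+|z_2|^2$, and for every real $t\neq0$
\[
A=\diag(2,1,1/2)=R_{2t}R_t,\qquad\text{where}\quad
R_t=\begin{bmatrix}0&0&t\\0&1&0\\1/t&0&0\end{bmatrix}.
\]
The matrix $R_t$ is an involution preserving the form. Its $(-1)$-eigenspace is spanned by $tp-q$, and $\la tp-q,tp-q\ra=-2t$. Take $t=1$ for the first assertion and $t=-1$ for the second.
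\end{proof}

\section{Products of two hyperbolic isometries}\label{sec-upper}

We now show that every nontrivial element of $\PU(2,1)$ is a quotient of two isometries as in Lemma~\ref{double}. The dimension plays no role in the construction, so we leave it arbitrary.

\begin{prop}\label{two}
Every $g\neq1$ in $\PU(n,1)$ has a lift $G\in\SU(n,1)$ for which there exist $A\in\SU(n,1)$ and a null pair $(p,q)$ with
\[
Ap=2p\qquad\text{and}\qquad GAq=2q.
\]
\end{prop}

\begin{proof}
The fixed points of $g$ in $\C{\rm P}^n$ form a finite union of proper projective subspaces, so $g$ moves some point of the boundary sphere. Let $p$ be a null vector representing it. Then $\la Gp,p\ra\neq0$ for every lift $G$ of $g$. As $G$ ranges over the $n+1\geqslant3$ lifts in $\SU(n,1)$, this number ranges over the vertices of a regular polygon centered at $0$. We can therefore choose $G$ with $\Re\la Gp,p\ra<0$. The vector $v=p-4Gp$ then satisfies
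\[
\la v,v\ra=-8\,\Re\la Gp,p\ra>0.
\]
Thus $v^\perp$ has signature $(n-1,1)$, and contains a null vector $q$. Since $\la v,p\ra=-4\la Gp,p\ra\neq0$, the vector $q$ is not proportional to $p$, and we rescale it so that $\la p,q\ra=1$. Now $\la v,q\ra=0$ gives
\[
\la 2p,2G^{-1}q\ra=4\la Gp,q\ra=\la p,q\ra=1.
\]
So $(p,q)$ and $(2p,2G^{-1}q)$ are both null pairs. Take for $A$ an element of $\SU(n,1)$ sending the first to the second.
\end{proof}

\section{An elliptic isometry which is not a triple product}\label{sec-lower}

Let $\zeta=e^{2i\pi/3}$, and let $\rho\in\PU(n,1)$ be the map $z\mapsto\zeta z$ of the ball. Its lifts to $\U(n,1)$ are the matrices $\diag(\lambda,\dots,\lambda,\lambda/\zeta)$ with $|\lambda|=1$. They act as scalars on the positive definite hyperplane $E=\{z_{n+1}=0\}$.

\begin{prop}\label{three}
In $\PU(2,1)$, the isometry $\rho$ is not a product of three or fewer involutions.
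\end{prop}

\begin{proof}
Otherwise $\rho$ has a lift $G=J_1J_2J_3$, where $J_k\in\SU(2,1)$ and $J_k^2=\Id$ (we allow $J_k=\Id$). As $\det G=1$, we have $G=\diag(\lambda,\lambda,\lambda^{-2})$ with $\lambda^3=\zeta$. In particular $\lambda^2\neq1$. Put
\[
H=GJ_3=J_1J_2,\qquad\text{so that}\qquad HJ_1=J_1H^{-1}.
\]

We claim that $H$ fixes a negative vector. One eigenspace of $J_3$ has dimension at least $2$, and so contains a nonzero $v\in E$. Then $Hv=\mu v$ with $\mu=\pm\lambda$, and $HJ_1v=\mu^{-1}J_1v$. Since $\mu\neq\mu^{-1}$ and $\det H=1$, the third eigenvalue of $H$ is $1$. Let $u$ be a corresponding eigenvector. By \eqref{orth}, the basis $(v,J_1v,u)$ is orthogonal. Its first two vectors are positive, so $u$ is negative, as claimed.

We may thus assume that $u=(x_1,x_2,1)$, with $s=|x_1|^2+|x_2|^2\in[0,1)$. From $Hu=u$ we get $G^{-1}u=J_3u$. As $J_3$ is self-adjoint, the number
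\[
\lambda s-\lambda^{-2}=\la Gu,u\ra=\la u,J_3u\ra
\]
is real. Equating it with its conjugate gives $s(\lambda-\lambda^{-1})=\lambda^{-2}-\lambda^2$, that is, $s=-(\lambda+\lambda^{-1})$. Therefore
\[
s^3=-(\zeta+\zeta^{-1})-3(\lambda+\lambda^{-1})=1+3s,
\]
which is impossible for $0\leqslant s<1$.
\end{proof}

\section{Involutions and commutators}\label{sec-length}

\subsection{Involution length in dimension two}

\begin{proof}[Proof of Theorem~\ref{main}]
The identity is the fourth power of any involution. If $g\neq1$, take $G$ and $A$ from Proposition~\ref{two}. Lemma~\ref{double} applies to both $A$ and $GA$, so the equality $G=(GA)A^{-1}$ expresses $g$ as a product of four involutions of whichever type we choose. By Proposition~\ref{three}, fewer than four do not suffice for $\rho$.
\end{proof}

\subsection{Higher dimensions and commutator length}

When $n\geqslant3$ the eigenvalue $2$ no longer determines the spectrum. We control the remaining eigenvalues with a cyclic permutation, a device familiar from Got\^o's theorem on commutators in compact groups \cite{Go}. Let $\cC\subset\PU(n,1)$ be the image of the set of matrices in $\U(n,1)$ with characteristic polynomial
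\[
\chi(X)=(X-2)(X-1/2)(X^{n-1}-1).
\]

\begin{prop}\label{class}
The set $\cC$ is a single conjugacy class, and its elements are products of two involutions. Every element of $\PU(n,1)$ is of the form $h_1h_2^{-1}$ with $h_1,h_2\in\cC$.
\end{prop}

\begin{proof}
By \eqref{orth}, a matrix $B\in\U(n,1)$ has characteristic polynomial $\chi$ exactly when there are a null pair $(p,q)$ and an orthonormal basis $(e_\eta)$ of $\{p,q\}^\perp$, indexed by the roots of $\eta^{n-1}=1$, such that $Bp=2p$, $Bq=q/2$ and $Be_\eta=\eta e_\eta$. All these bases have the same Gram matrix, so $\cC$ is one conjugacy class. The map $J$ which exchanges $p$ and $q$ and sends $e_\eta$ to $e_{\overline\eta}$ is an involution in $\U(n,1)$, and $JBJ=B^{-1}$. So $B=J\cdot JB$ is a product of two involutions.

The last assertion is clear for the identity. For $g\neq1$, take $G,A,p,q$ from Proposition~\ref{two} and put $W=\{p,q\}^\perp$. The matrix $A$ preserves the flag $\C p\subset p^\perp\subset\C^{n,1}$. It acts by $2$ on $\C p$, by $1/2$ on $\C^{n,1}/p^\perp$, and by a unitary map $a$ on $p^\perp/\C p\cong W$. Hence $\det a=1$. In the same way, $GA$ induces a unitary map $b$ of $q^\perp/\C q\cong W$, with $\det b=1$.

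Let $w\in\U(W)$ permute cyclically an orthonormal eigenbasis of $ba^{-1}$. Since $\det(ba^{-1})=1$, both $w$ and $ba^{-1}w$ have characteristic polynomial $X^{n-1}-1$. Let $M\in\U(n,1)$ fix $p$ and $q$ and act on $W$ by $a^{-1}w$. Replacing $A$ by $AM$ preserves the equations $Ap=2p$ and $GAq=2q$, and replaces $a$ and $b$ by $w$ and $ba^{-1}w$. So $AM$ and $GAM$ both have characteristic polynomial $\chi$, and $G=(GAM)(AM)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Write $g=h_1h_2^{-1}$ as in Proposition~\ref{class}. Then $g$ is a product of four involutions. Moreover $h_1=kh_2k^{-1}$ for some $k\in\PU(n,1)$, so $g=kh_2k^{-1}h_2^{-1}$ is a commutator.

It remains to extend Proposition~\ref{three} to $n\geqslant3$. We use the dimension count given in \cite{WY} for $n\geqslant4$, which covers $n=3$ as well once signs are taken into account. Suppose that $\diag(\lambda,\dots,\lambda,\lambda/\zeta)=J_1J_2J_3$, with $J_k\in\U(n,1)$ and $J_k^2=\Id$. Taking determinants gives $\lambda^{n+1}=\pm\zeta$, so $\lambda^4\neq1$. The subspace $F=E\cap J_3E$ is positive definite, invariant under $J_3$, and of dimension at least $n-1$. On it $H=J_1J_2$ agrees with $\lambda J_3$. Hence $H^2$ acts by $\lambda^2$ on $F$ and, since $HJ_1=J_1H^{-1}$, by $\lambda^{-2}$ on $J_1F$. By \eqref{orth} these two positive definite subspaces are orthogonal. This forces $2(n-1)\leqslant n$, which is false for $n\geqslant3$.
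\end{proof}

\end{document}
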